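# On the finiteness of twists of irreducible symplectic varieties in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takamatsu proved that an irreducible symplectic variety in characteristic 0 has only finitely many twists split by a given finite extension, and obtained the same for most K3 surfaces in positive characteristic. We extend this to every characteristic and every dimension, for irreducible symplectic varieties with Mazur–Ogus cohomology. In the supersingular case we impose a rank condition, which every K3 surface satisfies. We also prove the cone conjecture for the nef cone of these varieties. An example shows that the Mazur–Ogus hypothesis cannot be omitted.

## 1. Introduction

Let $k'/k$ be a finite extension of fields and $X$ a variety over $k$. We write $\mathrm{Tw}_{k'/k}(X)$ for the set of isomorphism classes of $k$-varieties $Y$ with $Y_{k'}\simeq X_{k'}$. Generalizing work of Cattaneo–Fu [CF] on real forms, Takamatsu [Tak, Theorem 1.0.1] showed that this set is finite for irreducible symplectic varieties in characteristic 0, and for K3 surfaces other than the supersingular ones in characteristic 2.

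In characteristic 0, his theorem and the underlying cone conjecture have since been extended to singular symplectic varieties ([FLTZ, Proposition 3.11], [Fau]). In positive characteristic, the results that we know of concern surfaces: see [LM], [BLvL] and [Br] for K3 surfaces, and [BMSc] for Enriques surfaces. In higher dimension, the closest work is that of Yang [Ya], who proved boundedness and a supersingular Torelli theorem for $K3^{[n]}$-type when $p>n+1$.

We say that $X$ is *Mazur–Ogus* if its Hodge numbers add up to its Betti numbers. We denote by $r(X)$ the rank of the cup product
$$H^1(X,T_X)\times H^1(X,\Omega^1_X)\to H^2(X,\mathcal O_X).$$
Our main result is as follows.

**Theorem 1.0.1.** *Let $k'/k$ be a finite extension of fields of characteristic $p>0$, and $X$ a Mazur–Ogus irreducible symplectic variety over $k$. Then $\mathrm{Tw}_{k'/k}(X)$ is finite in each of the following cases.*

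1. *$X$ is not supersingular.*
2. *$X$ is supersingular and $r(X)\ge 3$.*

*In particular, $\mathrm{Tw}_{k'/k}(X)$ is finite for every K3 surface over every field.*

There is no restriction on $p$, on the dimension or on the deformation type, and $X$ is not assumed to lift. In characteristic 0 one has $r(X)=b_2-2$, so the condition in (2) is the analogue of the usual assumption $b_2\ge5$. For Mazur–Ogus reductions of the known deformation types it is automatic, except possibly for $K3^{[n]}$-type with $p^{19}\mid 2n-2$ and generalized Kummer type with $p^3\mid 2n+2$ (Proposition 5.1.1).

We deduce Theorem 1.0.1 from the following form of the cone conjecture.

**Theorem 1.0.2.** *Let $X$ be as in Theorem 1.0.1 (1) or (2). Then $\mathrm{Aut}(X)$ has a rational polyhedral fundamental domain on $\mathrm{Nef}^+_X$, and $\mathrm{Aut}(X_{\bar k})$ is finitely generated.*

One step of the proof applies to all Calabi–Yau varieties. Its counterpart over $\mathbb C$ is proved with period maps; see [Ser] and the references there.

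**Theorem 1.0.3.** *Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p$, with $\omega_X\simeq\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$. Then the very ample line bundles of a given degree form finitely many $\mathrm{Aut}(X)$-orbits.*

One would like to have Theorem 1.0.1 for all irreducible symplectic varieties. This is false: Proposition 5.2.1 gives a counterexample in which only the Mazur–Ogus hypothesis fails. We do not know whether that hypothesis is needed for separable extensions, nor whether the rank condition is needed. We do not treat the movable cone.

The proof in characteristic 0 relies on the Torelli theorem and the minimal model program. Neither is available here, and the pair consisting of $X$ and its Néron–Severi group need not lift. We therefore lift one wall of the nef cone at a time. Each wall is orthogonal to a rational curve. A dimension count and a crystalline argument show that a minimal such curve lifts to characteristic 0, where the theorem of Amerik–Verbitsky bounds its class. The Torelli theorem is replaced by Theorem 1.0.3, which we prove by bounding heights over function fields.

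Section 2 studies deformations of $X$. Section 3 proves the finiteness of polarizations. Section 4 bounds the walls and proves Theorems 1.0.1 and 1.0.2. Section 5 discusses the hypotheses.

## 2. Preliminaries

### 2.1. Definitions and notations

**Definition 2.1.1** (cf. [FL]). Let $X$ be a smooth projective geometrically connected variety of dimension $N=2n$ over a field $k$.

1. $X$ is *irreducible symplectic* if $X_{\bar k}$ is simply connected and $H^0(X,\Omega^2_X)$ is spanned by a nowhere degenerate form $\sigma$.
2. In characteristic $p$, $X$ is *Mazur–Ogus* if $b_i=\sum_j h^{j,i-j}$ for all $i$. Equivalently, crystalline cohomology is torsion-free and the Hodge–de Rham spectral sequence degenerates.
3. In characteristic $p$, $X$ is *supersingular* if all slopes of $H^2_{\rm cris}(X_{\bar k})$ equal 1.
4. We call $X$ *admissible* if it is a Mazur–Ogus irreducible symplectic variety which is not supersingular or satisfies $r(X)\ge3$.

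Every K3 surface in characteristic $p$ is Mazur–Ogus [De], and has $r=20$ by Serre duality. Further admissible varieties are those of $K3^{[n]}$-type in the sense of [Ya, §2.1] with $p>n+1$. Moreover, if an irreducible symplectic variety in characteristic 0 with $b_2\geq5$ is spread out over a finitely generated ring, then all characteristic $p$ fibers over a dense open subset are admissible.

Let $\Lambda$ be the group of numerical classes of line bundles on $X_{\bar k}$, and $\Lambda_X$ its Galois invariant part. We write $\mathrm{Nef}^+_X$ for the convex hull of the rational nef classes in $\Lambda_{X,\mathbb R}$.

Let $\tau$ be the component of $\sqrt{\mathrm{td}_X}$ of codimension $N-2$. We put
$$q(x,y)=e_N\int x\,y\,\tau,\qquad q(x)=q(x,x),$$
where the positive integer $e_N$ clears the denominators of $\tau$. This form is preserved by automorphisms, by the Galois action and by specialization.

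### 2.2. Results in characteristic 0

We use the following facts about a complex projective irreducible symplectic variety $Y$.

**(A)** The form $q$ is a positive multiple of the Beauville–Bogomolov form [NW]. One has $x^N=c_Y\,q(x)^n$ with $c_Y>0$, and $\chi(L)$ is a polynomial in $q(L)$ [GHJ, Part III].

**(B)** Every $x\in H^2(Y,\mathbb C)$ with $q(x)\ne0$ satisfies the hard Lefschetz theorem ([LL], [GHJ, Part III]).

**(C)** If $b_2(Y)\ge5$, there is a constant $B$, depending only on the deformation class of $Y$, with the following property. Each facet of the nef cone that meets the positive cone is orthogonal to an integral divisor class $z$ with $-B\le q(z)<0$ ([AV1, Theorem 5.3], [AV2, Corollary 1.4]).

### 2.3. Deformations

In this subsection $k$ is algebraically closed of characteristic $p$, $W=W(k)$, and $X$ is admissible.

The form $\sigma$ gives $T_X\simeq\Omega^1_X$ and $\omega_X\simeq\mathcal O_X$. Since $b_1=0$, we have $H^1(\mathcal O_X)=H^0(T_X)=0$. The slopes of $H^2_{\rm cris}$ are symmetric about 1, and its Hodge and Newton polygons have the same endpoints. Hence $h^{0,2}=h^{2,0}=1$. We put $b=b_2-2=h^1(T_X)$.

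Brantner–Taelman [BT] proved that a Mazur–Ogus variety with trivial canonical bundle has unobstructed deformations in mixed characteristic. Thus the universal deformation ring of $X$ is $R=W[[t_1,\dots,t_b]]$. As $h^2(\mathcal O_X)=1$, the locus where a line bundle $H$ deforms is defined by one equation $f_H\in\mathfrak m_R$ [De]. If $H$ is ample, we obtain a smooth projective family
$$\mathcal X\to S_H=\operatorname{Spec}R/(f_H).$$

All its fibers have the Betti numbers of $X$. By semicontinuity and the inequality $b_i\le\sum_j h^{j,i-j}$, they also have the Hodge numbers of $X$. Over an integral closed subscheme of $S_H$, Hodge cohomology is therefore free and commutes with base change, and $\sigma$ extends to a symplectic form. The geometric fibers of characteristic 0 have $h^{2,0}=1$ and $h^{0,1}=0$, so they are irreducible symplectic by [Scw].

The next proposition adapts arguments of Deligne [De] and Ogus [Og] from line bundles on K3 surfaces to curve classes.

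**Proposition 2.3.1.** *Let $c\in\{0,1\}$, and let $S\subset S_H$ be an integral closed subscheme of characteristic $p$ with $\dim S\ge b-c$. Then any $c+1$ one-cycles on a geometric generic fiber over $S$ specialize to linearly dependent numerical classes on $X$.*

*Proof.* Suppose that the specializations are independent. We specialize along a trait $\operatorname{Spec}k_1[[u]]$, over which crystalline cohomology is free and commutes with base change. Hence the crystalline classes of the cycles are independent over $\mathbb Q_p$.

Let $\kappa$ be a separable closure of the function field of $S$. Up to multiples and algebraic equivalence, the cycles are defined over $\kappa$. Let $M$ be the crystalline cohomology of $X_\kappa$ in degree $2N-2$, over a Cohen ring of $\kappa$. It is a free module with a connection, and $M/pM=H^{2N-2}_{\rm dR}(X_\kappa)$. The Hodge filtration $F^N\subset F^{N-1}\subset M/pM$ has graded pieces of dimensions $1,b,1$.

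Let $E$ be the intersection of $M$ with the $\mathbb Q_p$-span of our classes. It is a free $\mathbb Z_p$-module of rank $c+1$ consisting of horizontal elements, and $E/pE\to M/pM$ is injective. Let $U\subset M/pM$ be the $\kappa$-span of its image. Then $U$ is stable under the Gauss–Manin connection.

After base change to $W(\bar\kappa)$, Frobenius $\varphi$ acts on $E$ as $p^{N-1}$. By Mazur's theorem [BO, Theorem 8.26], $F^i$ is the reduction of $\{x:\varphi x\in p^iM\}$. In particular $U\subset F^{N-1}$. Let $\bar U$ be its image in $H^{N-1}(\Omega^{N-1})$.

The derivations of $\kappa$ form a space of dimension $\dim S$. The Kodaira–Spencer map of the universal deformation is an isomorphism, so their image $V\subset H^1(T_{X_\kappa})$ has codimension at most $c$. The pairing
$$H^1(T)\times H^{N-1}(\Omega^{N-1})\to H^N(\Omega^{N-2})$$
is perfect, being Serre dual to $H^1(T)\otimes H^0(\Omega^2)\simeq H^1(\Omega^1)$. Since $U$ is horizontal, $V$ annihilates $\bar U$. Thus $\dim\bar U\le c$.

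We claim that $F^N\subset U$. This is clear if $\dim U=c+1$. Otherwise $c=1$, and $E$ has a basis $y_1,y_2$ with $y_2\equiv ay_1 \pmod p$ for some $a\notin\mathbb F_p$. Put $x=y_2-[a^{1/p}]y_1$. Then $x\not\equiv0 \pmod p$ and
$$\varphi x=p^{N-1}(y_2-[a]y_1)\in p^NM.$$
So $U=F^N$, which proves the claim.

Suppose that $X$ is not supersingular. By Grothendieck's specialization theorem, neither is $X_{\bar\kappa}$. Since the Hodge numbers are $1,b,1$, the ends of the slope $N-1$ segment of the Newton polygon lie on the Hodge polygon. By [Ka, Theorem 1.6.1], $M\otimes W(\bar\kappa)$ is then the direct sum of its parts of slopes $<N-1$, $=N-1$ and $>N-1$. Now $U$ lies in the reduction of the second summand and $F^N$ in that of the third. This contradicts the claim.

Suppose finally that $r(X)\ge3$, so that $r(X_\kappa)\ge3$. By Serre duality, the map
$$H^1(T)\to\operatorname{Hom}\bigl(H^{N-2}(\Omega^N),H^{N-1}(\Omega^{N-1})\bigr)$$
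has rank $r(X_\kappa)$. By the claim, $V$ carries $F^N$ into $\bar U$. Hence $r(X_\kappa)\le 2c\le2$, a contradiction. ∎

**Corollary 2.3.2.**

1. *For every ample $H$, the scheme $S_H$ is flat over $W$, and $h^0(X,H)\ge\chi(H)$.*
2. *The form $q$ on $\Lambda$ has signature $(1,\operatorname{rk}\Lambda-1)$ and is positive on ample classes. One has $x^N=c_Xq(x)^n$ with $c_X>0$, and $\chi(L)$ is a polynomial in $q(L)$.*
3. *Every $x\in\Lambda$ with $q(x)\neq0$ satisfies hard Lefschetz on $H^*(X,\mathbb Q_\ell)$.*

*Proof.* Apply Proposition 2.3.1 with $c=0$ to the cycle $H^{N-1}$. It shows that $p\nmid f_H$. Kodaira vanishing on a fiber of characteristic 0 and semicontinuity now give (1). Such a fiber has the same $\ell$-adic cohomology ring and Chern classes as $X$. Thus (2) and (3) follow from (A), (B) and the Hodge index theorem. ∎

We write $\mathcal C\subset\Lambda_{\mathbb R}$ for the component of $\{q>0\}$ that contains the ample classes.

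## 3. Finiteness of polarizations

### 3.1. Boundedness

The following proposition is proved by the method of Matsusaka, as presented by Lieberman–Mumford [LiM]. We give the argument in the form that we need.

**Proposition 3.1.1.** *Let $X$ be a smooth projective variety of dimension $N\ge2$ over an algebraically closed field $k$, with $\omega_X\simeq\mathcal O_X$. Fix a polynomial $P$. There is an integer $m>0$ such that $mL$ is very ample for every ample $L$ satisfying $\chi(iL)=P(i)\le h^0(iL)$ for all $i\ge1$.*

*Proof.* Put $d=L^N$. "Bounded" will mean bounded in terms of $P$. For a subspace $V\subset H^0(mL)$, let $\phi_V$ be the associated rational map, and $Q$ the pullback of $\mathcal O(1)$ to its normalized graph. Then $Q$ is nef and $mL-Q$ is effective. If the image has dimension $a$, its degree is at most $Q^aL^{N-a}\le m^ad$. Therefore $\dim V\le m^ad+a$.

*Step 1: a bounded multiple of $L$ is birational.* By the last inequality, $|mL|$ is generically finite for some bounded $m$, and its degree is at most $m^Nd$. Let $K$ be the function field of the image, and suppose that $K\ne k(X)$.

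We claim that $|(j+N)mL|$ generates a larger field, for some bounded $j$. Suppose that it generates $K$. Dividing by powers of one section, we regard $V_i=H^0(imL)$ as a subspace of $K$ for $i\le j+N$. A flag at a general point of the image gives a valuation $v:K^*\to\mathbb Z^N$ such that $v(V_1)$ contains $0$ and the standard basis. The convex hull of $v(V_{j+N})$ then contains $v(V_j)+[0,1]^N$, which has volume $\dim V_j$. By the theory of Newton–Okounkov bodies [KK],
$$N!\,P(jm)\le\deg\phi_{V_{j+N}}(X)\le\tfrac12(j+N)^Nm^Nd.$$
This fails for large $j$, which proves the claim. After a bounded number of repetitions, we find a bounded $m_0$ such that $|m_0L|$ is birational.

*Step 2: a bounded multiple contracts no divisor.* Choose $N+1$ sections of $m_0L$ whose ratios form a separating transcendence basis. Since $\omega_X$ is trivial, their Jacobian is a nonzero section of $cL$, where $c=(N+1)m_0$. It vanishes along each prime divisor $E$ contracted by $|m_0L|$. Hence there are at most $cd$ such divisors, and $cL-E$ is effective for each of them.

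Fix $E$, and let $V^j\subset H^0(mL)$ consist of the sections vanishing to order at least $j$ along $E$. Then $V^j=0$ for $j>md$. Suppose that $V^j\ne V^{j+1}$ and that $\phi_{V^j}(E)$ has dimension $a\le N-2$. Denoting the strict transform of $E$ by $\tilde E$, we get
$$\dim V^j/V^{j+1}\le Q^aL^{N-1-a}\tilde E+a\le c\,m^{N-2}d+N.$$
If this held for all $j$, we would have $P(m)=O(m^{N-1})$. So for a bounded $m$, some $V^j$ does not contract $E$.

Multiplying these subspaces with $H^0(m_0L)$, we obtain an integer $m$, depending only on $P$, such that $|mL|$ is birational and contracts no divisor.

Let $Y$ be the normalization of the image. Choose a member of $|mL|$, pull it back to the graph, and let $D$ be its pushforward to $Y$. Every prime divisor of $X$ appears on $Y$, so
$$H^0(Y,iD)=H^0(X,imL)\qquad(i\ge0).$$
Both $Y$ and $D$ have degree at most $m^Nd$. Hence the pairs $(Y,D)$ form a bounded family.

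*Step 3: very ampleness.* If the proposition fails, there are $L_j$ such that $j!\,L_j$ is not very ample. After passing to a subsequence, the pairs $(Y_j,D_j)$ are fibers of a flat projective family $(\mathcal Y,\mathcal D)$ over an integral variety $Z$, at points $z_j$ such that every nonempty open subset contains almost all $z_j$. We may assume that the fibers are geometrically normal and that $\mathcal D$ is a relative divisor on the smooth locus $\mathcal Y^\circ$ of the family. For each $i$, generic base change gives $h^0(Y_\eta,iD_\eta)\ge P(im)$ at the generic point $\eta$.

Choose a discrete valuation ring $O$ of $k(Z)$ dominating $\mathcal O_{Z,z_1}$, with residue field $\kappa$. The module $A_i=H^0(\mathcal Y^\circ_O,i\mathcal D)$ is free of rank at least $P(im)$, and $A_i\otimes\kappa$ injects into $H^0(X,imL_1)\otimes\kappa$. By Serre vanishing, this injection is bijective for large $i$.

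By Nakayama's lemma, $\bigoplus_iA_{li}$ is generated in degree one for suitable $l$. Its Proj is flat over $O$ with special fiber $X_\kappa$. Thus the image of $|lD_\eta|$ is a smooth $N$-fold of degree $(lm)^Nd$.

The same then holds for the image of $|lmL_j|$, for almost all $j$. A base point would make the degree smaller, because $L_j$ is ample. So $|lmL_j|$ defines a finite birational morphism onto a smooth variety, that is, an embedding. This is a contradiction. ∎

### 3.2. Heights over function fields

Let $F$ be the function field of a smooth projective curve $\mathcal B$ over an algebraically closed field $k_0$ of characteristic $p$. The *height* of an $F$-point of projective space is the degree of the pullback of $\mathcal O(1)$ to $\mathcal B$. The next lemma combines Viehweg's self-improvement argument with the Frobenius trace, in the manner of Patakfalvi [Pa].

**Lemma 3.2.1.** *Let $X$ be a smooth projective geometrically connected $N$-fold over $F$ with $\omega_X\simeq\mathcal O_X$. For every $d$ there are an integer $m_1=m_1(N,d)$ and a constant $h_1=h_1(X,d)$ with the following property. If $L$ is very ample of degree $d$, then $H^0(X,m_1L)$ has a basis for which the Chow point of $X$ has height at most $h_1$.*

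*Proof.* Fix a normal projective model $\mathcal X\to\mathcal B$ and a nonconstant $t\in F$. Let $G$ be the polar divisor of $t$ on $\mathcal X$. Choose a vertical canonical divisor $K$, and an integer $h\geq0$ such that $hG-K$ is linearly equivalent to an effective vertical divisor.

Extend $L$ to a Weil divisor $\mathcal L$ on $\mathcal X$. Let $a$ be the infimum of the rational numbers $s$ such that a multiple of $\mathcal L+sG$ has a section. Let $w$ be the infimum of those $s$ for which a multiple has no base point on $X$. Both are finite. After adding a multiple of $G$ to $\mathcal L$, we may assume $-1\le a<0$. Then there is an effective divisor $D\sim u\mathcal L$ for some $u>0$. Since $L$ is very ample, $D$ has multiplicity at most $ud$ at every point of $X$.

Fix a rational number $w'>\max(w,0)$. The section ring of $L$ is finite over the $k_0(t)$-algebra generated by any base point free system. So there is a constant $c$ such that:

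$(*)$ for every $j\geq 0$, the space $H^0(X,jL)$ is spanned over $k_0(t)$ by global sections of $K+j\mathcal L+\lfloor jw'+c\rfloor G$.

Let $e$ be large, and put $g=\lfloor(p^e-1)/ud\rfloor$. The divisor $gD$ has multiplicity less than $p^e$ at every point of $X$. Hence the Frobenius trace $\mathrm{Fr}^e_*\mathcal O(K-gD)\to\mathcal O(K)$ is surjective on $X$. Twisting gives maps
$$\theta:\mathrm{Fr}^e_*\mathcal O\bigl(K+(p^em-gu)\mathcal L+p^e\nu G\bigr)\to\mathcal O(K+m\mathcal L+\nu G)$$
for all integers $m,\nu$. Let $V_m\subset H^0(X,mL)$ be the image of $H^0(X,(p^em-gu)L)$.

For $m=N+2$ and large $e$, the source of $\theta$ is $0$-regular on $X$ with respect to $L$, by Serre vanishing. So $V_{N+2}$ is base point free. Since $V_{N+3}\supset V_{N+2}\cdot H^0(L)$, the system $V_{N+3}$ is very ample. From now on let $m=N+3$.

The field $k_0(t)$ is spanned over its subfield of $p^e$-th powers by $1,t,\dots,t^{p^e-1}$, which are sections of $p^eG$. By $(*)$, the space $V_m$ is therefore spanned by global sections of $K+m\mathcal L+\nu G$ as soon as
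$$p^e\nu\ge(p^em-gu)w'+c+p^e.$$
We have $gu/p^e\to1/d$. So for large $e$ we may take $\nu$ to be the least integer greater than $(m-1/d)w'+1$. For this $\nu$, the sections of
$$\mathcal M=m\mathcal L+(\nu+h)G$$
span a very ample system on $X$. In particular
$$mw\le\nu+h\le(m-1/d)w'+h+2.$$
Letting $w'$ tend to $\max(w,0)$, we get $w\le d(h+2)$. We may thus take $w'=d(h+2)+1$, and then $\nu$ is independent of $L$.

Smooth subvarieties of bounded degree have bounded regularity. So for some $v=v(N,d)$, the sections of $v\mathcal M$ span $H^0(X,vmL)$. Put $m_1=vm$, and choose a basis among these sections.

Let $Q$ be the pullback of $\mathcal O(1)$ to the normalized graph of the resulting rational map on $\mathcal X$. The height of the Chow point is $Q^{N+1}$. By Siu's inequality [La, Theorem 2.2.15], $Q-sG$ is big if $Q^{N+1}>(N+1)s\,Q^NG$. In that case $v\mathcal M-sG$ is big, so $s\le v(\nu+h+m)$, because $a\ge-1$. Hence
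$$Q^{N+1}\le(N+1)\,v(\nu+h+m)\,\deg(t)\,m_1^Nd.\qquad∎$$

### 3.3. Proof of Theorem 1.0.3

The group $\operatorname{Pic}X$ is finitely generated. Hence $X$ and all its line bundles are defined over a finite extension $K$ of some field $\mathbb F_p(t_1,\dots,t_s)$.

For a very ample $L$ of degree $d$, the system $|m_1L|$ gives a $K$-point $z_L$ of one of finitely many Chow varieties, well defined up to the projective linear group. By Rosenlicht's theorem and noetherian induction, each of these Chow varieties is a finite union of invariant locally closed subsets carrying morphisms $\psi$ to affine spaces whose geometric fibers are orbits. These data are defined over a finite field, which we may assume is contained in $K$.

Let $k_i$ be the algebraic closure of $\mathbb F_p(t_j:j\ne i)$, and apply Lemma 3.2.1 over the function field $Kk_i$. Since $\psi$ is invariant and given locally by rational functions with constant coefficients, the coordinates of $\psi(z_L)$ have bounded height over $k_i$. This holds for every $i$.

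The minimal polynomials of these coordinates over $\mathbb F_p(t_1,\dots,t_s)$ therefore have coefficients of bounded degree in every $t_i$. So $\psi(z_L)$ takes only finitely many values. Consequently the line bundles $m_1L$ lie in finitely many $\mathrm{Aut}(X)$-orbits. As the torsion of $\operatorname{Pic}X$ is finite, so do the $L$. ∎

**Corollary 3.3.1.** *If $X$ is admissible over an algebraically closed field, the ample classes $L\in\Lambda$ with a given value of $q(L)$ form finitely many $\mathrm{Aut}(X)$-orbits.*

*Proof.* Combine Corollary 2.3.2, Proposition 3.1.1 and Theorem 1.0.3. ∎

## 4. The cone conjecture in positive characteristic

In §4.1 and §4.2, $X$ is admissible over an algebraically closed field.

### 4.1. Rational curves on the walls

The first lemma combines Schwede's $F$-adjunction [Sch] with bend and break. These tools are used for related purposes in [CTX].

**Lemma 4.1.1.** *If $\omega\in\mathcal C$ is nef but not ample, there is a rational curve $C$ with $\omega\cdot C=0$.*

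*Proof.* The class $\omega$ is big. Let $Z$ be an irreducible component of its augmented base locus, and $d=\dim Z$. By [Bi], this locus is the union of the positive-dimensional subvarieties on which $\omega$ is not big. Hence $d>0$ and $\omega^dZ=0$.

Choose a small ample real class $A$ and a line bundle $M\equiv i(\omega-A)$ whose base locus is the augmented base locus of $\omega$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{X,Z}$, and $\mathfrak b$ the localization of the base ideal of $M$. Then $\mathfrak m^r\subset\mathfrak b\subset\mathfrak m$ for some $r$. Fix a line bundle $G$ such that $I_Z\otimes G$ is globally generated.

For $e>0$, let $\nu$ be maximal with $\mathfrak b^\nu\not\subset\mathfrak m^{[p^e]}$, and let $j$ be maximal with $\mathfrak b^\nu\mathfrak m^j\not\subset\mathfrak m^{[p^e]}$. Then $j<r$, and $\nu\to\infty$ with $e$. The line bundle $D=\nu M+jG$ has a section $s$ with $s\notin\mathfrak m^{[p^e]}$ and $s\mathfrak m\subset\mathfrak m^{[p^e]}$.

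Since $\omega_X$ is trivial, multiplication by $s$ followed by the trace gives a map $\mathrm{Fr}^e_*\mathcal O_X(-D)\to\mathcal O_X$. By the choice of $s$, it induces a nonzero map on $Z$. This extends to the normalization $Z'$ [BS, §7.1], and gives a nonzero section of $(1-p^e)K_{Z'}+D$. For large $e$ we obtain
$$-K_{Z'}\equiv E+A'-t\omega,$$
where $E$ is effective, $t\geq 0$, and $A'=(\nu iA-jG)/(p^e-1)$ is ample.

Let $\delta<d$ be the numerical dimension of $\omega|_{Z'}$. Take a rational class $H_\varepsilon$ between $\omega+\varepsilon A'$ and $\omega+2\varepsilon A'$ in the nef order. Then $\omega H_\varepsilon^{d-1}=O(\varepsilon^{d-\delta})$, while $A'H_\varepsilon^{d-1}$ is at least a positive constant times $\varepsilon^{d-\delta-1}$.

Thus for every $\lambda>2t$ there is a general complete intersection curve $\Gamma$ in the smooth locus of $Z'$ with $\lambda\,\omega\cdot\Gamma\le A'\cdot\Gamma$. It satisfies $-K_{Z'}\cdot\Gamma\ge\frac12A'\cdot\Gamma$. By the Miyaoka–Mori theorem [Ko, II.5.8], there is a rational curve $C\subset Z'$ with
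$$(A'+\lambda\omega)\cdot C\le2d\,\frac{(A'+\lambda\omega)\cdot\Gamma}{-K_{Z'}\cdot\Gamma}\le8d.$$
Only finitely many numerical classes of curves have $A'\cdot C\le8d$. So $\omega\cdot C=0$ for large $\lambda$. ∎

The second lemma replaces the semismallness of symplectic contractions. It does not require a contraction to exist.

**Lemma 4.1.2.** *Let $L\in\mathcal C$ be a nef line bundle. Let $C$ have minimal degree, for some polarization, among the rational curves with $L\cdot C=0$. Let $f:\mathbb P^1\to X$ be its normalization. Then $\dim_{[f]}\operatorname{Hom}(\mathbb P^1,X)\le N+1$.*

*Proof.* Let $V$ be a component through $C$ of the normalized space of rational curves. We must show $\dim V\le N-2$. By minimality, $V$ is proper. Let $\mathcal U\to V$ be the universal $\mathbb P^1$-bundle, $Z\subset X$ the image of $\mathcal U$, and $z=\dim Z$.

Consider the evaluation maps $e_1,e_2:\mathcal U\times_V\mathcal U\to Z$. Since $L$ has degree 0 on the curves, $e_1^*L=e_2^*L$. By bend and break, $(e_1,e_2)$ is generically finite onto its image $\Gamma\subset Z\times Z$. Write $\dim V+2=z+g$, so that $g\le z$.

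All fibers of the second projection $\Gamma\to Z$ have dimension at least $g$. Let $Z_1$ be the intersection of $Z$ with $g$ general hyperplanes. Then $e_2$ maps $e_1^{-1}(Z_1)$ onto $Z$. Choose a subvariety $Y\subset e_1^{-1}(Z_1)$ that is generically finite and surjective over $Z$. As $\dim Z_1=z-g$, the class $e_1^*L^{z-g+1}=e_2^*L^{z-g+1}$ vanishes on $Y$. Pushing forward by $e_2$, we get
$$L^{z-g+1}\cup[Z]=0\quad\text{in }H^*(X,\mathbb Q_\ell).$$
If $z+g>N$, then $z-g+1\le2z-N$, so $L^{2z-N}\cup[Z]=0$. This contradicts Corollary 2.3.2 (3). Hence $\dim V=z+g-2\le N-2$. ∎

### 4.2. Boundedness of the walls

Deforming minimal rational curves to study walls is an idea from the complex case; see [AV3].

**Theorem 4.2.1.** *There is a constant $B$ such that every nef class in $\mathcal C$ which is not ample lies on a supporting hyperplane $z^\perp$ of the nef cone, with $z\in\Lambda$ and $-B\le q(z)<0$.*

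*Proof.* Let $\partial$ be the boundary of the nef cone in $\mathcal C$. By Lemma 4.1.1, it is covered by countably many rational hyperplanes. If $\operatorname{rk}\Lambda\le2$, then $\partial$ consists of at most two rational rays and we are done.

Assume $\operatorname{rk}\Lambda\ge3$. Then $b_2\ge5$: either $X$ is not supersingular and $\operatorname{rk}\Lambda\le b_2-2$, or $b_2-2\ge r(X)\ge3$.

By Baire's theorem, the points near which $\partial$ coincides with one of these hyperplanes are dense in $\partial$. Call such a hyperplane a *wall*. The hyperplanes $z^\perp$ with $z\in\Lambda$ and $-B\le q(z)<0$ are locally finite in $\mathcal C$. So it suffices to show that all walls are of this form, for one $B$.

Fix a polarization $H_0$. Given a wall, choose a line bundle $L$ near which $\partial$ coincides with it. Take $C$ and $f$ as in Lemma 4.1.2. Then the wall is $C^\perp$. Define $C^\vee\in\Lambda_{\mathbb Q}$ by $q(C^\vee,x)=C\cdot x$. We have $q(C^\vee)<0$, so $L-\varepsilon C^\vee$ is ample for small rational $\varepsilon>0$. Let $H$ be an integral multiple of such a class, not proportional to $H_0$.

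*Step 1: the curve lifts.* Consider the scheme $\operatorname{Hom}_{S_H}(\mathbb P^1,\mathcal X)$. Its completed local ring at $[f]$ is a quotient of a power series ring over $R$ in $h^0(f^*T_X)$ variables by $h^1(f^*T_X)+1$ equations. Since $\chi(f^*T_X)=N$, every component through $[f]$ has dimension at least $b+N$ there.

Fix such a component, and let $S\subset S_H$ be the closure of its image. By Lemma 4.1.2, $\dim S\ge b-1$. The classes $C$ and $H^{N-1}$ are independent, since $L\cdot C=0<L\cdot H^{N-1}$. By Proposition 2.3.1, the generic point of $S$ has characteristic 0. Thus $H$ and $C$ lift to a geometric generic fiber $X'$ over $S$, which is irreducible symplectic.

*Step 2: the curve defines a wall of $X'$.* By (A) and the Lefschetz $(1,1)$-theorem, the cohomology class of the lifted curve is $y\tau$ for a rational divisor class $y$ on $X'$. The specialization of $y$ is a multiple of $C^\vee$. Therefore $L$ lies in $\mathrm{NS}(X')_{\mathbb Q}\subset\Lambda_{\mathbb Q}$.

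A class on $X'$ with nef specialization is nef. Hence, near $L$, the nef cone of $X'$ is the half-space $\{x\cdot C\ge0\}$. So $y^\perp$ contains a facet of this cone that meets the positive cone.

*Step 3: only finitely many deformation classes occur.* Let $S_1$ be an irreducible component of $S_H$ containing $S$. Then $\dim(S_1\cap S_{H_0})\ge b-1$. The classes $H^{N-1}$ and $H_0^{N-1}$ are independent, because $H^{N-1}\cdot x$ is a nonzero multiple of $q(H,x)$, and likewise for $H_0$. By Proposition 2.3.1, $S_1\cap S_{H_0}$ has a point of characteristic 0.

So $X'$ and a variety $X''$ with a polarization of degree $H_0^N$ are fibers of one smooth projective family over the integral scheme $S_1[1/p]$. Descend this family to an integral base of finite type over $\mathbb Q$. The components of its complexification are conjugate, so every complex model of $X'$ is deformation equivalent to a complex model of $X''$. By [KM], the latter lie in finitely many deformation classes, independently of the wall.

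Now (C) bounds the square of the primitive integral multiple of $y$, independently of the wall. Its specialization is the required $z$. ∎

### 4.3. Proof of the main theorems

We use the reduction theory of a lattice $\Lambda'$ of hyperbolic signature (see [Lo]). Let $\mathcal C'$ be its positive cone, and $\mathcal C'^+$ the convex hull of the rational points of $\overline{\mathcal C'}$. The group $\mathrm O^+(\Lambda')$ has a rational polyhedral fundamental domain $\Pi_0$ on $\mathcal C'^+$. The *Siegel property* states that, for rational polyhedral cones $\Pi,\Pi'\subset\mathcal C'^+$, only finitely many $\gamma\in\mathrm O^+(\Lambda')$ satisfy $\gamma\Pi\cap\Pi'\cap\mathcal C'\ne\emptyset$.

**Lemma 4.3.1.** *Let $\mathcal A\subset\mathcal C'$ be a nonempty open convex cone whose boundary in $\mathcal C'$ is covered by hyperplanes $z^\perp$ with $z\in\Lambda'$ and $-B\le q(z)<0$. Let $A\subset \mathrm O^+(\Lambda')$ be a subgroup that preserves $\mathcal A$ and has finitely many orbits on the lattice points of $\mathcal A$ of each given square. Then $A$ has a rational polyhedral fundamental domain on the convex hull $\mathcal A^+$ of the rational points of $\overline{\mathcal A}$.*

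*Proof.* By [MY, Proposition 3.4], only finitely many hyperplanes $z^\perp$ with $-B\le q(z)<0$ meet $\Pi_0\cap\mathcal C'$. They divide $\Pi_0$ into rational polyhedral cones $\Pi_1,\dots,\Pi_s$. For $\gamma\in\mathrm O^+(\Lambda')$, the interior of $\gamma\Pi_i$ is either contained in $\mathcal A$ or disjoint from it.

The cones of the first kind cover $\mathcal A^+$. Indeed, a cone spanned by $x\in\mathcal A^+$ and a basis contained in $\mathcal A$ is covered by finitely many $\gamma\Pi_i$, by the Siegel property. So $x$ lies in one whose interior meets $\mathcal A$.

Choose a lattice point $x_i$ in the interior of $\Pi_i$. The points $\gamma x_i\in\mathcal A$ form finitely many $A$-orbits, and the stabilizer of $x_i$ is finite. Hence the cones of the first kind form finitely many $A$-orbits. The convex hull $\Pi$ of a set of representatives is rational polyhedral and satisfies $A\Pi=\mathcal A^+$. We conclude by [Lo, Proposition 4.1 and Application 4.14]. ∎

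**Proof of Theorem 1.0.2.** Since $H^0(T_X)=H^1(\mathcal O_X)=0$, the automorphism and Picard schemes of $X$ are étale. So $A=\mathrm{Aut}(X_{\bar k})$ and $\Lambda$ are defined over the separable closure $k_s$. Moreover, the stabilizer $A_L$ of an ample class $L$ is finite.

Theorem 4.2.1, Corollary 3.3.1 and Lemma 4.3.1 give a rational polyhedral fundamental domain $\Pi$ for $A$ on $\mathrm{Nef}^+_{X_{\bar k}}$. By the Siegel property, its translates are locally finite in the ample cone, which is connected. Hence $A$ is generated by the finitely many $g$ for which $g\Pi\cap\Pi$ contains an ample class.

It follows that $\mathrm{Gal}(k_s/k)$ acts on $A$ and $\Lambda$ through a finite quotient $\Gamma$. We check the hypotheses of Lemma 4.3.1 for $\Lambda_X=\Lambda^\Gamma$ and $\mathrm{Aut}(X)=A^\Gamma$.

Let $z^\perp$ be a hyperplane from Theorem 4.2.1 that passes through a point of $\mathcal C\cap\Lambda_{X,\mathbb R}$. It contains no ample class, so it cuts out a hyperplane of $\Lambda_{X,\mathbb R}$. This hyperplane is orthogonal to $z'=\sum_{\gamma\in\Gamma}\gamma z$. Since $\Lambda_X^\perp$ is negative definite, $-|\Gamma|^2B\le q(z')<0$.

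For an ample $L\in\Lambda_X$, the set of $A^\Gamma$-orbits in $(A\cdot L)^\Gamma$ injects into the finite set $H^1(\Gamma,A_L)$. Together with Corollary 3.3.1, this gives the required finiteness of orbits. ∎

**Proof of Theorem 1.0.1.** For a twist $Y$, the scheme $\mathrm{Isom}(X,Y)$ is étale over $k$. So we may replace $k'$ by the separable closure of $k$ in $k'$. We then enlarge $k'$ to a finite Galois extension, with group $\Gamma$, over which $A$ and $\Lambda$ are defined.

The set $\mathrm{Tw}_{k'/k}(X)$ injects into $H^1(\Gamma,A)$. This is the set of $A$-conjugacy classes of splittings $s:\Gamma\to A\rtimes\Gamma$.

The group $A\rtimes\Gamma$ acts on $\Lambda$ by isometries with finite kernel, and it preserves the ample cone. By averaging, $s(\Gamma)$ fixes an ample class. After conjugating by $A$, we may assume that this class lies in $\Pi$. Then $s$ takes values in
$$\{g\in A\rtimes\Gamma: g\Pi\cap\Pi\cap\mathcal C\ne\emptyset\},$$
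which is finite by the Siegel property. Hence $H^1(\Gamma,A)$ is finite. This also covers all K3 surfaces in characteristic $p$, and those in characteristic 0 are treated in [Tak]. ∎

## 5. On the hypotheses

### 5.1. The rank condition

The following estimate extends the argument of [Ya, §2.1], where the lattice is self-dual at $p$.

**Proposition 5.1.1.** *Let $X$ be a Mazur–Ogus irreducible symplectic variety over an algebraically closed field, with a projective lift over a finite extension of $W$. Let $\Delta$ be the discriminant of the Beauville–Bogomolov lattice of the generic fiber. Then*
$$r(X)\ge b_2-2-v_p(\Delta).$$

*Proof.* By (A), the Beauville–Bogomolov form is $\beta(x,y)=\lambda\int xy\tau$ for some $\lambda\in\mathbb Q$. By [BMS, Theorem 14.6], $M=H^2_{\rm cris}(X/W)$ is obtained from the $p$-adic étale $H^2$ of the generic fiber by the Breuil–Kisin functor. This functor is compatible with tensor products and exterior powers [Ki, Theorem 1.2.1]. Hence $\beta$ is integral on $M$, and its discriminant has valuation $v_p(\Delta)$.

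The same formula defines a horizontal $R[1/p]$-valued form on the $H^2_{\rm dR}$ of the universal deformation. Since $\tau\in F^{N-2}$, we have $\beta(F^2,F^1)=0$. At the point $t_1=\dots=t_b=0$ this cohomology is $M$. The discriminant of $\beta$ on $F^1/F^2$ divides its discriminant on $M$. So $\beta$ has rank at least $b-v_p(\Delta)$ on $H^1(X,\Omega^1_X)$.

Differentiating $\beta(F^2,F^1)=0$ and reducing modulo $p$, we get
$$\beta(\xi\cup\sigma,y)=-\beta(\sigma,\xi\cup y)\qquad(\xi\in H^1(T_X),\ y\in H^1(\Omega_X^1)).$$
Therefore $r(X)$ is at least this rank. ∎

For $K3^{[n]}$-type, generalized Kummer type, $OG_6$-type and $OG_{10}$-type, the pair $(b_2,|\Delta|)$ is $(23,2n-2)$, $(7,2n+2)$, $(8,4)$ and $(24,3)$ respectively. This gives the assertion made after Theorem 1.0.1.

### 5.2. The Mazur–Ogus condition

Srivastava [Sr] observed that supersingular Enriques surfaces in characteristic 2 satisfy Definition 2.1.1 (1).

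**Proposition 5.2.1.** *There are a quadratic extension $k'/k$ in characteristic 2 and an irreducible symplectic surface $X$ over $k$, with $r(X)\ge3$, such that $\mathrm{Tw}_{k'/k}(X)$ is uncountable.*

*Proof.* Let $k_0$ be an uncountable algebraically closed field of characteristic 2. Let $Y$ be an Enriques surface over $k_0$ with $\mathrm{Pic}^\tau_Y\simeq\alpha_2$. Then $Y$ is simply connected, $\omega_Y$ is trivial, and $h^0(T_Y)=1$ [CDL, Chapter 1]. Serre duality gives $r(Y)=h^{1,1}\ge10$.

The automorphism scheme $G$ of $Y$ has countably many components. It has dimension 0, because $Y$ is not ruled and has trivial Albanese variety. Its Lie algebra is one-dimensional, so its Frobenius kernel $G_1$ is $\mu_2$ or $\alpha_2$.

Put $k=k_0(t)$, $k'=k_0(t^{1/2})$ and $X=Y_k$. The set $H^1_{\rm fppf}(k,G_1)$ is $k^*/k^{*2}$ or $k/k^2$. It is uncountable, and all its elements split over $k'$.

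Twisting $X$ gives a map $H^1_{\rm fppf}(k,G_1)\to\mathrm{Tw}_{k'/k}(X)$. Each fiber is a quotient of the set of $k$-points of a form of $G/G_1$, so it is countable. Hence the image is uncountable. ∎

This also shows that perfectness cannot be omitted from Takamatsu's theorem on Enriques surfaces [Tak, Theorem 1.0.2].
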